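# The dense phase of the boosted loop-erased random walk in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boosted loop-erased random walk of Cai, Li, Shiraishi and Xia is a self-avoiding path model with fugacity $a>1$. We describe it above its spectral threshold, from the scaling window to the thermodynamic limit. In dimensions $d\ge4$ the path has a deterministic density profile, given by the Ginzburg–Landau equation. Its length has sharp asymptotics, with a logarithmic correction of power $2/3$ when $d=4$. The path acts as a deterministic killing potential, which sits exactly at the spectral threshold. This answers the high-dimensional questions of those authors. In dimensions two and three the density is of order $(a-1)^{(d-\beta)/2}$, where $\beta$ is the growth exponent. We also obtain the sharp upper tail of the length of ordinary loop-erased random walk in these two dimensions.

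## 1. Introduction

### 1.1 The model and previous results

Let $D\subset\mathbb R^d$ be the open unit ball and $\Lambda=ND\cap\mathbb Z^d$. Let $\gamma$ be a self-avoiding path from $0$, stopped on first leaving $\Lambda$. Write $K$ for its set of vertices in $\Lambda$, so that $|\gamma|=|K|$. Put $U=\Lambda\setminus K$, and let $p_U$ be the simple random walk kernel restricted to $U$. The boosted loop-erased random walk [CLSX, Definition 1.1 and Section 3.1] has law

$$\mathbf P(\gamma)\ \propto\ \Big(\frac a{2d}\Big)^{|\gamma|}\det(I-ap_U)\,\mathbf 1\{a\|p_U\|<1\}.\tag{1.1}$$

At $a=1$ this is ordinary loop-erased random walk (LERW). While $a\|p_\Lambda\|<1$, it is the loop erasure of a walk weighted by $a$ per step. That description ends at $(a-1)N^2\approx\lambda_1(D)$, the first Dirichlet eigenvalue of $-\Delta/2d$. We call the regime above this threshold the *dense phase*.

The model was motivated by a question of Makarov and Smirnov [MS] on the passage from dilute to dense curves. For $d=2,3$ and fixed $m^2=(a-1)N^2$, [CLSX] constructs the scaling limit and shows that unvisited cubes have side $O(1/m)$. It does not determine how the length grows with $m$. For $d\ge4$, [CLSX, Section 1.5] asks:

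- What are the length scale and the limiting object?
- Is the length $N^{d-2+o(1)}$ for $d\ge5$, and what is the logarithmic correction for $d=4$?
- Does a killing potential describe the limit?

Supercritical self-avoiding walk is also known to be space-filling [DKY]. Its density is the subject of Problem 9 of that paper.

For the length of ordinary LERW, exponential upper tail bounds are due to Barlow and Masson [BM1] for $d=2$ and to Shiraishi [Sh] for $d=3$. In the planar continuum, Zhan [Z] recently studied exponential integrability and tail exponents for the Minkowski content of SLE.

### 1.2 New results

Let $\eta$ be infinite LERW. Markering [M] proved that its capacity satisfies $\operatorname{Cap}\eta[0,n]\sim c_dn$ for $d\ge5$ and $\operatorname{Cap}\eta[0,n]\sim c_4n(\log n)^{-2/3}$ for $d=4$, with constants $c_d\in(0,\infty)$. Put

$$\rho(a)=\begin{cases}c_d^{-1}(a-1),&d\ge5,\\ c_4^{-1}(a-1)\,|\log(a-1)|^{2/3},&d=4.\end{cases}$$

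For $\lambda_1(D)<m^2<\infty$, let $u$ be the unique positive solution [BO] of

$$-\frac1{2d}\Delta u=m^2u(1-u^2)\ \text{ in }D,\qquad u=0\ \text{ on }\partial D.\tag{1.2}$$

It is smooth on $\overline D$ and $u\le1$. Let $\mathcal H=-\Delta/(2dm^2)+u^2$, with Dirichlet boundary conditions. For $m=\infty$ put $u\equiv1$ and $\mathcal H=I$. Write $f_N(x)=f(x/N)$.

**Theorem 1.** *Let $d\ge4$. Let $N\to\infty$ and $a\downarrow1$ with $(a-1)N^2\to m^2\in(\lambda_1(D),\infty]$. Then $\mathbf P$ is eventually well defined. For every $f\in C(\overline D)$ and $t>0$, the following hold in $\mathbf P$-probability.*

*(i) Density profile:*
$$\frac1{\rho(a)N^d}\sum_{x\in K}f(x/N)\longrightarrow\int_Dfu^2.$$

*(ii) Killing potential:*
$$\frac1{N^d}\sum_{x\in U}\Big|e^{-t(I-p_U)/(a-1)}f_N(x)-e^{-t\mathcal H}f(x/N)\Big|^2\longrightarrow0.$$

*(iii) The smallest eigenvalue of $I-p_U$ is $(1+o(1))(a-1)$.*

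In particular, for finite $m$,

$$|\gamma|\sim\frac{m^2}{c_d}\Big(\int_Du^2\Big)\times\begin{cases}N^{d-2},&d\ge5,\\ N^2(2\log N)^{2/3},&d=4.\end{cases}$$

For $d=2,3$ let $\beta$ be the LERW growth exponent. It equals $5/4$ when $d=2$.

**Theorem 2.** *Let $d\in\{2,3\}$. There is $C$ such that, whenever $CN^{-2}\le a-1\le1/C$, the law $\mathbf P$ is well defined and*

$$\mathbf P\Big(\frac1C\le\frac{|\gamma|}{N^d(a-1)^{(d-\beta)/2}}\le C\Big)\ge1-\exp\{-N^d(a-1)^{d/2}\}.$$

Thus the continuum curves of [CLSX] have natural length of order $m^{d-\beta}$ as $m\to\infty$.

**Corollary 3.** *Fix $a>1$ close to $1$ and let $N\to\infty$. In every dimension $d\ge2$, with probability tending to one, the path occupies a positive fraction of $\Lambda$. This fraction is of order $(a-1)^{3/8}$ for $d=2$ and $(a-1)^{(3-\beta)/2}$ for $d=3$. For $d\ge4$ it lies between $(1\pm\epsilon_a)\rho(a)$, where $\epsilon_a\to0$ as $a\downarrow1$.*

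**Corollary 4.** *Let $d\in\{2,3\}$ and let $\Gamma$ be ordinary LERW from $0$ to the exit of $\Lambda$. For $C\le x\le cN^{d-\beta}$,*

$$\exp\{-Cx^{d/(d-\beta)}\}\le\mathbb P(|\Gamma|\ge xN^\beta)\le\exp\{-cx^{d/(d-\beta)}\}.$$

In the plane the tail exponent is $8/3$. We do not identify the limiting law of the planar curve as $m\to\infty$, which is the other question in [CLSX].

### 1.3 Method

We first replace (1.1) by a boosted random walk that may not erase long loops. Such a walk must avoid the old part of its own loop erasure.

For $d\ge4$ we cut the walk into blocks, so that this avoidance becomes a sparse system of pair exclusions. Suen's inequality bounds its probability from above, and the Lovász local lemma bounds it from below. The two bounds match.

The use of blocks and local cut times follows [L1, PR, Sch]. The limiting functional is the Gross–Pitaevskii functional of the dilute Bose gas [LSY], with capacity in the role of scattering length.

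## 2. Reduction to walks without long erasures

Let $S$ be the lazy walk, with kernel $P=(I+p)/2$ and law $\mathbb P$. Let $T$ be its exit time from $\Lambda$. Then $\Gamma=\operatorname{LE}(S[0,T])$ is ordinary LERW. We freely use Gaussian and gradient bounds for $P^n$, the local limit theorem and the invariance principle [LL]. Balls are written $D(z,r)$. Set

$$\mu=\log\frac{2a}{1+a}\sim\frac{a-1}2,\qquad\xi=\mu^{-1/2},\qquad V=|\Lambda|\xi^{-d}.$$

For a set $J$ of positive integers put $\mathcal L_J(U)=\sum_{n\in J}e^{\mu n}\operatorname{Tr}(P_U^n)/n$. We have $I-ap_U=(1+a)(I-e^\mu P_U)$ and $|U|=|\Lambda|-|\gamma|$. Expanding the logarithm of the determinant therefore gives $\mathbf P=w/Z$, where

$$w(\gamma)=\Big(\frac{e^\mu}{4d}\Big)^{|\gamma|}\exp\{\mathcal L_{\le\xi^2}(\Lambda)-\mathcal L_{\ge1}(U)\},\qquad Z=\sum_\gamma w(\gamma).$$

### 2.1 Tame paths

Call a path $\omega$ *$\ell$-tame* if $\omega_t\in\operatorname{LE}(\omega[0,t-1])$ always implies $\omega_t\in\omega[t-\ell,t-1]$. Call $\sigma$ an *$\ell$-cut time* if $\omega[\sigma-\ell,\sigma]\cap\omega(\sigma,\sigma+\ell]=\varnothing$. Time intervals are truncated to the domain of $\omega$. Recall that the vertices of $\operatorname{LE}(\omega)$ appear in the order of their last visits.

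**Lemma 2.1.** *Let $\omega$ be $\ell$-tame.*

*(a) The set $\operatorname{LE}(\omega[0,t])\setminus\omega(t-\ell,t]$ is not visited after time $t$.*

*(b) If $\sigma$ is an $\ell$-cut time, then $\operatorname{LE}(\omega[0,\sigma])$ is not visited after $\sigma$. Hence $\sigma$ is the last visit to a vertex of $\operatorname{LE}(\omega)$. If $\tau>\sigma$ is another $\ell$-cut time, the vertices of $\operatorname{LE}(\omega)$ last visited during $[\sigma,\tau]$ form $\operatorname{LE}(\omega[\sigma,\tau])$.*

*Proof.* In both cases the set is an initial segment of the current erasure. It stays in the erasure until it is first revisited, say at time $t'$. Tameness gives a visit to the same vertex during $[t'-\ell,t')$. That visit occurs no later than $t$, respectively $\sigma$, which contradicts the definitions. The remaining claims follow from the first claim of (b). ∎

Cut any path $\omega$ at times $0=t_0<t_1<\cdots$. The *$i$-th piece* of $\operatorname{LE}(\omega)$ consists of the edges leaving vertices last visited during $[t_i,t_{i+1})$. It is an initial segment of $\operatorname{LE}(\omega[\sigma,t_{i+1}])$ for some $\sigma\ge t_i$. Its length is therefore at most $H(\omega[t_i,t_{i+1}])$, where

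$$H(\omega[s,t])=\max_{s\le\sigma\le t}|\operatorname{LE}(\omega[\sigma,t])|.$$

In particular $H$ is subadditive under concatenation.

**Lemma 2.2.** *Let $F\ge0$ be a translation-invariant function of paths with $F(\omega')\le F(\omega\oplus\omega')\le F(\omega)+F(\omega')$. Suppose $F\le2$ on paths of at most one step. If $x>2$ and $\mathbb P(F(S[0,n])\ge x)\le1/2$, then $\mathbb P(F(S[0,n])\ge2kx)\le2^{-k}$ for all $k$.*

*Proof.* Reveal increments backwards from time $n$, until the first $\sigma$ with $F(S[\sigma,n])\ge x$. If such a $\sigma$ exists, then $F(S[0,n])\le2x+F(S[0,\sigma])$. Conditionally, the last variable is stochastically dominated by $F(S[0,n])$. Induct on $k$. ∎

The lemma applies to $H$ and to the capacity of the range.

### 2.2 Comparison of weights

Define

$$w_\ell(\gamma)=\Big(\frac{e^\mu}{4d}\Big)^{|\gamma|}e^{\mathcal L_{\le\ell}(\Lambda)-\mathcal L_{\le\ell}(U)},\qquad\mathbb W_\ell(E)=\mathbb E\big[e^{\mu T};\,E,\ S[0,T]\text{ is }\ell\text{-tame}\big].$$

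A walk with erasure $\gamma$ is obtained by attaching at each $\gamma_j\in K$ one loop in $U_j=\Lambda\setminus\{\gamma_0,\dots,\gamma_{j-1}\}$.

**Lemma 2.3.** *Let $s\le\ell/\xi^2\le1/s$. With $C=C(d,s)$:*

*(a) $w(\gamma)\le e^{CV}w_\ell(\gamma)$ and $\mathbb P(\Gamma=\gamma)\le e^{CV}w_\ell(\gamma)$.*

*(b) If $\|P_U\|\le e^{-(1+s)\mu}$, then $w(\gamma)\ge e^{-CV}w_\ell(\gamma)$.*

*(c) $\mathbb E[e^{\mu T};\Gamma=\gamma,\text{ every attached loop has at most }\ell\text{ steps}]\le w_\ell(\gamma)\le\mathbb W_\ell(\Gamma=\gamma)$.*

*Proof.* Let $G_j(z)=\sum_nz^nP^n_{U_j}(\gamma_j,\gamma_j)=1/(1-f_j(z))$, where $f_j$ is the first-return generating function. Put $L_j=\log G_j$. By Cramer's rule,

$$\sum_jL_j(z)=\sum_n\frac{z^n}n(\operatorname{Tr}P_\Lambda^n-\operatorname{Tr}P_U^n).$$

Also $\mathbb P(\Gamma=\gamma)=(4d)^{-|\gamma|}\prod_jG_j(1)$. Part (a) now follows from $\operatorname{Tr}P^n_\Lambda\le C|\Lambda|n^{-d/2}$. For (b), use in addition $\operatorname{Tr}P_U^n\le\|P_U\|^{n-\ell}\operatorname{Tr}P_U^\ell$, which gives $\mathcal L_{>\ell}(U)\le CV$.

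For (c), let $[\,\cdot\,]$ denote truncation to degree at most $\ell$. All coefficients are nonnegative, so coefficientwise

$$[G_j]\le e^{[L_j]}\le\sum_{k\ge0}[f_j]^k.$$

Evaluate at $e^\mu$ and multiply over $j$. The right side counts walks whose attached loops are concatenations of excursions of at most $\ell$ steps. These walks are $\ell$-tame, because each erasure takes place inside one excursion. ∎

## 3. Dimensions two and three

In this section $d\in\{2,3\}$, and $\xi$ and $V$ are large.

### 3.1 Permanent obstacles

Given $z$ and a large $r$, let $Y$ be a walk started uniformly in $D(z,r/2)$ and stopped on leaving $D(z,r)$.

**Lemma 3.1.** *There are $c_0,\varepsilon_0>0$ with the following property. Let $\omega$ be any finite path ending in $D(z,r/2)$. Continue it by a walk $X$ stopped on leaving $D(z,r)$. Let $X'$ be the part of $X$ from its first exit from $D(z,(1-\varepsilon_0)r)$ onwards. With probability at least $c_0$, the set*

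$$E=\operatorname{LE}(\omega\oplus X)\setminus X'$$

*is $z$-hittable, meaning that an independent $Y$ hits it with probability at least $c_0$.*

*Proof.* Lyons, Peres and Schramm [LPS, Lemma 1.2] proved that, for independent transient chains with the same transition probabilities and any fixed prefix $\omega$,

$$\mathbb P(\operatorname{LE}(\omega\oplus X)\cap Y\ne\varnothing)\ge2^{-8}\,\mathbb P(X\cap Y\ne\varnothing).$$

For $d\le3$ the right side is bounded below. By gambler's ruin, $X'$ has diameter at most $\sqrt{\varepsilon_0}\,r$ with probability $1-O(\sqrt{\varepsilon_0})$. So $\mathbb P(X'\cap Y\neq\varnothing)$ is small when $\varepsilon_0$ is small. Hence $\mathbb P(E\cap Y\ne\varnothing)\ge2c_0$ for some $c_0>0$, which implies the claim. ∎

The set $E$ is an initial segment of the erasure, contained in $\omega\cup D(z,(1-\varepsilon_0)r)$. If $E$ is $z$-hittable, the local limit theorem at time $r^2$ and the exit-time tail of $Y$ give

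$$\mathbb P^y(S[1,Cr^2]\cap E\ne\varnothing)\ge c_A\qquad\text{for }|y-z|\le Ar.\tag{3.1}$$

**Proposition 3.2.** *For some $\ell\asymp\xi^2$ we have $\int e^{\mu T}d\mathbb W_\ell\le e^{CV}$.*

*Proof.* Take $b=\lceil C_1r^2\rceil$ and $\ell=\lfloor c_1r^2\rfloor$. Choose the constants so that (3.1) holds within time $b$. Also require that, with probability at least $1-c_0/2$, the walk $X$ has at most $b$ steps and $X'$ has at least $\ell$ steps.

Cover $\Lambda$ by at most $C|\Lambda|r^{-d}$ balls $D(z,r/2)$. Cut $S$ into blocks of $b$ steps. To each block starting in $\Lambda$, assign a centre $z$ whose ball contains its starting point. Initially no centre is marked.

- If $z$ is unmarked, the block *succeeds* when it produces a $z$-hittable set $E_z$ as in Lemma 3.1, with the two duration bounds above. We then mark $z$.
- If $z$ is marked, the block *succeeds* when it hits $E_z$.

Blocks starting outside $\Lambda$ always succeed. Given the past, every block succeeds with probability at least some $c_2>0$.

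On a tame path, Lemma 2.1(a) excludes successes of the second kind. So before $T$ the number of successes is at most the number of centres. Markov's inequality applied to $2^{-\#\text{successes}}$ gives

$$\mathbb P(T>nb,\ S[0,T]\text{ is }\ell\text{-tame})\le2^{C|\Lambda|r^{-d}}(1-c_2/2)^n.$$

Take $r=c\xi$ with $c$ so small that $e^{2\mu b}(1-c_2/2)\le1-c_2/4$, and sum over $n$. ∎

**Proposition 3.3.** *We have $\mathbb P(\|P_{\Lambda\setminus\Gamma}\|\le e^{-2\mu})\ge e^{-CV}$. Consequently $Z\ge e^{-CV}$.*

*Proof.* Choose a self-avoiding nearest-neighbour path $z_0=0,\dots,z_k$ in $10r\mathbb Z^d$, with $k\le C(N/r)^d$ and $|z_k|>N+20r$. We require an initial part $z_0,\dots,z_{k'}$ that lies in $D(0,N-20r)$ and passes within $Cr$ of every point of $\Lambda$. For $d=2$ take a spiral. For $d=3$ descend the vertical axis, then climb through a stack of horizontal spirals around it.

Let $\mathcal T_i$ be the $\varepsilon_1r$-neighbourhood of the segment $[z_{i-1},z_i]$, and let $\mathcal T_0=\varnothing$. Stage $i$ starts in $D(z_i,\varepsilon_1r)$ and has two parts.

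1. The walk runs until it leaves $D(z_i,r)$. We require the set $E_i$ of Lemma 3.1 to be $z_i$-hittable, and the exit point to be at distance at least $\varepsilon_1r$ from $\mathcal T_i$. For small $\varepsilon_1$ this has conditional probability at least $c_0/2$.
2. The walk moves inside $D(z_i,2r)\setminus(D(z_i,(1-\varepsilon_0)r)\cup\mathcal T_i)$, and then along $\mathcal T_{i+1}\setminus D(z_i,r)$, until it reaches $D(z_{i+1},\varepsilon_1r)$. By the invariance principle this has probability at least $c$.

All stages $i<k$ succeed with probability at least $c^k$, and the walk then exits $\Lambda$ during them. After part 1 of stage $i$, the walk avoids $D(z_i,(1-\varepsilon_0)r)$ and everything it visited before stage $i$. Thus $E_i\subset\Gamma$ for $i\le k'$.

By (3.1), $\|P_{\Lambda\setminus\Gamma}\|^{Cr^2}\le1-c$. Take $r$ to be a small multiple of $\xi$. The bound on $Z$ follows from Lemma 2.3(a,b). ∎

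### 3.2 The length of a piece

Let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^d$, with intrinsic metric $d_{\mathcal U}$. We use two known facts.

- The variables $r^{-\beta}\max_{|x|\le r}d_{\mathcal U}(0,x)$ are tight. See [BM2, Theorem 1.1] and [L2] for $d=2$, and [ACHS, Section 4] for $d=3$.
- The spatial trees $(\mathcal U,r^{-\beta}d_{\mathcal U},x\mapsto x/r)$ are tight [BCK, Theorem 1.1; ACHS, Theorem 1.1]. In particular the embeddings are equicontinuous in probability on intrinsic balls.

**Lemma 3.4.** *(a) The variables $n^{-\beta/2}\max_{t\le n}H(S[0,t])$ have an exponential moment bounded uniformly in $n$.*

*(b) For every $\delta>0$ there is $\varepsilon>0$ such that, for large $n$, the following holds with probability at least $1-\delta$. Every subpath of diameter at least $\delta\sqrt n$ of any $\operatorname{LE}(S[\sigma,n])$ has at least $\varepsilon n^{\beta/2}$ edges.*

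*Proof.* The paths $\operatorname{LE}(S[\sigma,n])$ are the branches of the last-exit tree of $S[0,n]$. This is the first-entrance tree of the reversed walk. Apply the Aldous–Broder algorithm in large boxes. It shows that this tree, translated by $-S_n$, can be realized as a subtree of $\mathcal U$. The two facts give (b) and the tightness of $n^{-\beta/2}H(S[0,n])$. Lemma 2.2 upgrades this tightness to a uniform exponential tail.

For (a) we may take $n$ to be a power of two. Each $[0,t]$ is a union of dyadic intervals, at most one of each length $n2^{-i}$. The maximum of $H$ over the $2^i$ intervals of that length has exponential Orlicz norm at most $C(i+1)(n2^{-i})^{\beta/2}$. Sum over $i$, using subadditivity. ∎

### 3.3 Proofs of Theorem 2 and Corollary 4

Take $\ell$ from Proposition 3.2. We claim that for every $A$ there are $c_A,C_A>0$ such that, for large $\xi$ and $V$,

$$\begin{aligned}\mathbb W_\ell(|\Gamma|\ge C_AV\xi^\beta)&\le e^{-AV},\\ \mathbb W_\ell(|\Gamma|\le c_AV\xi^\beta,\ \|P_{\Lambda\setminus\Gamma}\|<e^{-\mu})&\le e^{-AV}.\end{aligned}\tag{3.2}$$

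Use blocks of $b=\lceil\xi^2\rceil$ steps. By Proposition 3.2 we may restrict to $T\le n_*b$, where $n_*=\lceil C'_AV\rceil$. There $e^{\mu T}\le e^{2n_*}$. It therefore suffices to bound the $\mathbb P$-probabilities of the restricted events by $e^{-A'V}$, for an arbitrary given $A'$.

The first bound follows by summing the lengths of the pieces and applying Chernoff's inequality with Lemma 3.4(a).

For the second, the spectral condition implies that $\Lambda\setminus\Gamma$ contains no cube of side $\lceil3\xi\rceil$. Hence $\Gamma$ meets at least $cV$ cubes of a grid of that side. Let $Y_i$ be the number of balls of radius $\xi$ needed to cover block $i$. The $Y_i$ are i.i.d. They have uniformly bounded exponential moments of every order, because a displacement $\xi$ in time $s\xi^2$ has probability tending to zero with $s$.

Call a piece *big* if its diameter is at least $\delta\xi$. A run of consecutive small pieces with total diameter $L$ meets at most $C(1+L/\xi)$ cubes. Therefore

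$$cV\le C(1+\delta n_*)+C\sum_{i\text{ big}}Y_i.$$

Fix $\delta$ so small that this forces $\sum_{i\text{ big}}Y_i\ge c'V$.

Call block $i$ *irregular* if $Y_i>y$, or if some subpath as in Lemma 3.4(b) has diameter at least $\delta\xi$ and fewer than $\varepsilon\xi^\beta$ edges. For any $t$, we can choose $y$ and $\varepsilon$ so that $\mathbb E\exp\{tY_i\mathbf 1_{\text{irregular}}\}\le2$. Outside an event of probability $2^{n_*}e^{-tc'V/2}$, irregular blocks then contribute at most $c'V/2$ to the sum.

In that case at least $c'V/(2y)$ big pieces lie in regular blocks. Each has at least $\varepsilon\xi^\beta$ edges, except possibly the piece cut short by $T$. Taking $t$ large proves (3.2).

Theorem 2 follows from (3.2), Lemma 2.3(a,c) and $Z\ge e^{-CV}$.

For Corollary 4, choose $\xi$ with $C_AV\xi^\beta=xN^\beta$, so that $V\asymp x^{d/(d-\beta)}$. The first line of (3.2) and Lemma 2.3 give the upper bound. For the lower bound choose $\xi$ with $c_AV\xi^\beta=xN^\beta$. Proposition 3.3 and the second line of (3.2) give probability at least $e^{-CV}-e^{(C-A)V}$. Take $A$ large. ∎

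## 4. Blocks in dimensions four and higher

From now on $d\ge4$, and limits are taken as in Theorem 1, with all auxiliary parameters fixed. Write $\operatorname{cap}=\frac12\operatorname{Cap}$ for the capacity of the lazy walk. Norms and inner products of lattice functions are those of $\ell^2(\mathbb Z^d)$, unless indicated.

### 4.1 Known inputs

Put $\mathsf l=1$ if $d\ge5$ and $\mathsf l=\log\xi^2$ if $d=4$. For a suitable constant $\alpha_d>0$ set

$$\nu=\alpha_d\,\mathsf l^{-1/3},\qquad\kappa=\tfrac12c_d\,\nu\,\mathsf l^{-2/3}.$$

For $n\asymp\xi^2$ the following hold in probability.

- **(I1)** The longest subinterval of $[0,n]$ with no cut time of $S$ has length $o(\nu n)$.
- **(I2)** $\operatorname{cap}(S[0,n])/(\kappa n)$ converges to a constant depending only on $d$.
- **(I3)** $|\operatorname{LE}(S[0,n])|\sim\nu n$ and $\operatorname{cap}(\operatorname{LE}(S[0,n]))\sim\kappa n$.

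For $d\ge5$, (I1) holds because cut times have positive density. For $d=4$, a given interval of length $n(\log n)^{-1/2}$ lacks a cut time with probability $O(\log\log n/\log n)$ [L1, Lemma 7.7.4], and a union bound applies. Statement (I2) is from [JO, ASS].

The length in (I3) is from [L1, Section 7.7], with the sharp four-dimensional form from [LSW]; see also [Liu, Section 1.2]. The capacity is from [M]. These results concern infinite LERW, and (I1) and (I2) transfer them to $\operatorname{LE}(S[0,n])$.

By (I1) we also have $H(S[0,n])\sim\nu n$. By Lemma 2.2,

$$\frac{H(S[0,n])}{\nu n}\ \text{ and }\ \frac{\operatorname{cap}(S[0,n])}{\kappa n}\ \text{ have uniform exponential tails.}\tag{4.1}$$

The constants in (4.1) depend only on $d$ once $\xi$ is large. Define

$$\mathcal N=\frac{|\Lambda|\mu^2}\kappa,\qquad\mathcal E=\tfrac12\operatorname{av}(u^4),$$

where $\operatorname{av}$ denotes the mean over the ball. Then $V=o(\mathcal N)$, $\nu\mathcal N\to\infty$ and $\mu\nu/\kappa\sim\rho(a)$. We will show that $\log Z\sim\mathcal E\mathcal N$.

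### 4.2 Minkowski differences

For a finite set $A$ put

$$\Phi_n(A)=\sum_z\mathbb P^z(S[0,n]\cap A\ne\varnothing)=\mathbb E|A-S[0,n]|.$$

Let $S'$ be an independent copy of $S$.

**Lemma 4.1.** *(a) We have $\mathbb E|A-S[0,n]|^2\le2\Phi_n(A)^2$. For $k\ge1$,*

$$n\operatorname{cap}A\le\Phi_n(A)\le(n+k+1)\operatorname{cap}A+Ck^{1-d/2}(\operatorname{cap}A)\,\Phi_n(A).$$

*In particular, $\Phi_n(A)\le Cn\operatorname{cap}A$ when $|A|\le n+1$.*

*(b) For $n\asymp\xi^2$, $|\operatorname{LE}(S[0,n])-S'[0,n]|/(\kappa n^2)\to1$ in $L^1$.*

*Proof.* For the second moment, order the hitting times of the translates of $A$ and use the strong Markov property.

For each $t$, the probability that the last visit to $A$ occurs at time $t$, summed over starting points, equals $\operatorname{cap}A$. From any one point, the probability that the last visit occurs after time $k$ is at most $Ck^{1-d/2}\operatorname{cap}A$. These two facts give the displayed inequalities. For the last claim take $k$ to be a large multiple of $n$.

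For (b), condition on $A=\operatorname{LE}(S[0,n])$. We may assume $\operatorname{cap}A\sim\kappa n=o(n^{d/2-1})$. Then (a) gives $\Phi_{n'}(A)\sim\kappa nn'$ for $n'\asymp n$.

Cut $S'$ into $j$ equal parts. This bounds the ratio in (b) by a sum of independent variables with total mean $1+o(1)$ and total variance at most $2/j+o(1)$. The ratio itself has conditional mean $1+o(1)$. Since $j$ is arbitrary, it tends to $1$ in probability. Its second moment is bounded, by (a) and (4.1). ∎

### 4.3 Cores and their interaction

Fix small $\varepsilon,\theta>0$. Adjust $\theta$ by $o(1)$ so that $b=\theta\xi^2$ is an integer; thus $\mu b=\theta$. Put

$$\ell=\lfloor\varepsilon b\rfloor,\qquad\zeta=\kappa b^{2-d/2}\to0.$$

A *block* $B$ is a path of $b$ steps. Write $B^\circ=B[\ell,b-\ell]$ and $B^\bullet=B[2\ell,b-2\ell]$. When $S$ is used as a block, it means $S[0,b]$.

Let $\sigma$ be the first $\ell$-cut time of $B$ in $[2\ell,3\ell]$, and $\tau$ the last one in $[b-3\ell,b-2\ell]$. If both exist and $\operatorname{cap}\operatorname{LE}(B[\sigma,\tau])\le2\kappa b$, set

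$$\operatorname{core}B=\operatorname{LE}(B[\sigma,\tau]),\qquad\operatorname{hull}B=\operatorname{core}B\cup B[0,3\ell]\cup B[b-3\ell,b].$$

Otherwise the core is empty and the hull is $B$. The core depends only on $B^\circ$. Lemma 2.1(b) gives the following property.

**(C)** If $B$ is a block of an $\ell$-tame path, its core belongs to the erasure and is not visited by later blocks. Every vertex of the erasure last visited during $B$ lies in $\operatorname{hull}B$.

By (I1)–(I3), $\operatorname{core}S$ is nonempty with probability tending to one. Lemma 4.1 gives, for large $\xi$,

$$\mathbb E\,\Phi_b(\operatorname{hull}S)\le(1+C\varepsilon)\kappa b^2.\tag{4.2}$$

For every block $B$ and every $x$, it also gives

$$\Phi_b(\operatorname{core}B)\le C\kappa b^2,\qquad\mathbb P^x(S^\bullet\cap\operatorname{core}B\ne\varnothing)\le C\ell^{-d/2}\Phi_b(\operatorname{core}B)\le C_\varepsilon\zeta.\tag{4.3}$$

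Fix $R$. A random block is *admissible* if it is a free walk from a point $x$, or a bridge from $x$ to $y$ with $|x-y|\le R\sqrt b$. Let $\mathsf P(\omega)$ be the product of the transition probabilities along $\omega$. For a path $\omega$ from $\omega_-$ to $\omega_+$ we have $\mathbb P(B^\circ=\omega)=f(\omega)\mathsf P(\omega)$. Here $f(\omega)=P^\ell(x,\omega_-)$ for the free walk, and for the bridge

$$f(\omega)=\frac{P^\ell(x,\omega_-)P^\ell(\omega_+,y)}{P^b(x,y)}\le C_{\varepsilon,R}P^\ell(x,\omega_-).\tag{4.4}$$

Let $g_B(z)$ be the expected number of visits of $B^\bullet$ to $z$. For the free walk from $x$, write $g_x$.

**Lemma 4.2.** *We have $|\operatorname{core}S-S'^\bullet|\sim\kappa(b-4\ell)^2$ in probability. Uniformly over independent admissible blocks $B,B'$,*

$$\mathbb P(B'^\bullet\cap\operatorname{core}B\ne\varnothing)=\kappa\langle g_B,g_{B'}\rangle+o(\zeta).$$

*Proof.* Split $I=[2\ell,b-2\ell]$ into $k$ equal intervals $I_i$. Put

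$$A=\operatorname{core}S-S'[I],\qquad A_{ij}=\operatorname{LE}(S[I_i])-S'[I_j].$$

By (I1), the sets $\operatorname{core}S$, $\operatorname{LE}(S[I])$ and $\bigcup_i\operatorname{LE}(S[I_i])$ agree outside the ranges of $k+1$ time windows of length $o(b)$ around the division points. These ranges have capacity $o(\kappa b)$, by (I2).

By Lemma 4.1, $A$ and $\bigcup A_{ij}$ therefore differ in $o(\kappa b^2)$ points. Moreover $|A|\sim\kappa|I|^2$ and $|A_{ij}|\sim\kappa|I|^2/k^2$. The sizes add up, so the overlaps are negligible:

$$\sum_y\Big|\mathbf 1_A(y)-\sum_{i,j}\mathbf 1_{A_{ij}}(y)\Big|=o(\kappa b^2).\tag{4.5}$$

These estimates hold in probability and, since second moments are bounded, in $L^1$.

Let $f,f'$ be the densities of $B^\circ,B'^\circ$, and put $\Psi(y)=\sum_zf(z+S^\circ)f'(z+y+S'^\circ)$. Then

$$\mathbb P(B'^\bullet\cap\operatorname{core}B\ne\varnothing)=\mathbb E\sum_{y\in A}\Psi(y),\qquad\langle g_B,g_{B'}\rangle=\mathbb E\sum_{s,t\in I}\Psi(S_s-S'_t).$$

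By (4.4) and the gradient bound, $\Psi\le Cb^{-d/2}$ and $\Psi$ has Lipschitz constant at most $Cb^{-(d+1)/2}$. Both bounds are deterministic and uniform.

For $(s,t)\in I_i\times I_j$, every point of $A_{ij}$ is within $\operatorname{diam}S[I_i]+\operatorname{diam}S'[I_j]$ of $S_s-S'_t$. This distance is $O(\sqrt{b/k})$ in $L^2$. Together with (4.5), this shows that the two sides in the lemma differ by at most $(Ck^{-1/2}+o(1))\zeta$. Let $k\to\infty$. ∎

Fix $M$ and put $n_0=\lceil M\theta/\zeta\rceil$. A family of independent admissible bridges $(B_i)_{i\in J}$, with $J\subset\mathbb Z$ finite, is *sparse* if at most $n_0$ of them start in each cube of a fixed grid of side $\lceil\sqrt b\rceil$.

**Lemma 4.3.** *For a sparse family put $g=\sum_ig_{B_i}$ and $h(x)=\mathbb P^x(S^\bullet\cap\bigcup_i\operatorname{core}B_i\ne\varnothing)$, the probability being over $S$ only. There is $C'=C'(\varepsilon,R,M)$ such that, for large $\xi$,*

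$$\mathbb P(B_i^\bullet\cap\operatorname{core}B_j=\varnothing\text{ for all }i>j)\le\exp\{-\tfrac\kappa2\|g\|^2+C'\theta^2|J|\},\tag{4.6}$$

$$\mathbb E\big(\kappa\langle g_x,g\rangle-h(x)\big)_+\le C'\theta^2\quad\text{for every }x.\tag{4.7}$$

*Proof.* By (4.4) and sparseness, every set $A$ with $|A|\le b+1$ satisfies

$$\sum_j\mathbb P(B_j^\circ\cap A\ne\varnothing)\le C'n_0b^{-d/2}\Phi_b(A)\le C'\theta\,\frac{\operatorname{cap}A}{\kappa b}.\tag{4.8}$$

Also $\mathbb E(\operatorname{cap}B_i^\circ)^2\le C'(\kappa b)^2$, by (4.4) and (4.1).

We use Suen's inequality [J, Theorem 2]. For events with a dependency graph, the probability that none occurs is at most $\exp(-\Sigma_1+\Sigma_2e^{2\Sigma_3})$. Here $\Sigma_1$ is the sum of their probabilities, $\Sigma_2$ is the sum of the joint probabilities of adjacent pairs, and $\Sigma_3$ is the largest total probability of the neighbours of one event.

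Apply it to the events $\{B_i^\bullet\cap\operatorname{core}B_j\ne\varnothing\}$, $i>j$, two being adjacent when they share an index. Conditioning on the shared block and using (4.8) gives $\Sigma_3\le C'\theta$ and $\Sigma_2\le C'\theta^2|J|$.

If $x_i$ is the starting point of $B_i$, then $\kappa\langle g_{B_i},g_{B_j}\rangle\le C'\zeta e^{-c|x_i-x_j|^2/b}$. For large $R'$, the diagonal terms and the pairs with $|x_i-x_j|>R'\sqrt b$ therefore contribute at most $\theta^2|J|$ to $\kappa\|g\|^2$. Apply Lemma 4.2 to the remaining $O(|J|/\zeta)$ pairs. This gives $\Sigma_1\ge\frac\kappa2\|g\|^2-\theta^2|J|$, and (4.6) follows.

The same estimates and Bonferroni's inequality give $\mathbb Eh(x)\ge\kappa\langle g_x,g\rangle-C'\theta^2$. By the Efron–Stein inequality, (4.3) and (4.8),

$$\operatorname{Var}h(x)\le\sum_j\mathbb E\big[\mathbb P^x(S^\bullet\cap\operatorname{core}B_j\ne\varnothing)^2\big]\le C'\zeta\theta\to0.$$

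This proves (4.7). ∎

## 5. The upper bound

Fix a small $\delta>0$. Then choose, in this order, $\varepsilon$ small, $R$ large, $M$ large and $\theta$ small. Constants $C$ without subscripts do not depend on these choices. For finite $m$ extend $u$ by zero, and put

$$v(x)=(u_N(x)^2+\delta)\,\mathbf 1\{|x|\le(1+\delta)N\}.$$

Let $B_i=S[ib,(i+1)b]$ and $x_i=S_{ib}$. Define $n$ by $nb<T\le(n+1)b$.

Consider the blocks $i<n$ with $|x_{i+1}-x_i|\le R\sqrt b$. In each grid cube, put the first $n_0$ such blocks starting there in layer 1, the next $n_0$ in layer 2, and so on. Let $n_1$ be the number of blocks in layers $2,3,\dots$. Let $n_2$ be the number of blocks $i<n$ with $|x_{i+1}-x_i|>R\sqrt b$.

Let $g^{(k)}$ be the sum over layer $k$ of the functions $g_B$, computed for bridges from $x_i$ to $x_{i+1}$. Put $g=g^{(1)}$ and

$$\mathcal D=\tfrac14\delta\theta n+\theta(n_1+n_2)+\frac{\mu^2}{4\kappa}\Big\|\frac\kappa\mu g-v\Big\|^2.$$

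This is a function of $(x_0,\dots,x_n)$.

**Proposition 5.1.** *For large $\xi$, $\int e^{\mathcal D}d\mathbb W_\ell\le e^{(\mathcal E+C\delta)\mathcal N}$.*

*Proof.* Fix the value of $n$. Bound $\mu T$ by $\theta(n+1)$. Keep only the conditions that $x_0,\dots,x_n\in\Lambda$ and that $S[0,nb]$ is tame.

Given the $x_i$, the layers are independent sparse families. By (C) and (4.6), the conditional probability of tameness is at most

$$\exp\Big\{-\sum_k\tfrac\kappa2\|g^{(k)}\|^2+C'\theta^2n\Big\}.$$

Each $g_B$ puts mass at least $b/2$ within distance $C_R\sqrt b$ of its starting point. By Cauchy–Schwarz, a cube containing $n_0$ blocks of one layer contributes at least $c_R\zeta n_0^2\ge c_RM\theta n_0$ to the sum over $k$. If a layer $k\ge2$ is present in a cube, then layer $k-1$ is full there. So the sum is at least $c_RM\theta n_1$. Choosing $M\ge3/(\varepsilon c_R)$, we get

$$\sum_k\tfrac\kappa2\|g^{(k)}\|^2\ge(1-\varepsilon)\tfrac\kappa2\|g\|^2+3\theta n_1.$$

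Now complete the square:

$$\tfrac\kappa2\|g\|^2=\mu\langle v,g\rangle-\frac{\mu^2}{2\kappa}\|v\|^2+\frac{\mu^2}{2\kappa}\Big\|\frac\kappa\mu g-v\Big\|^2.$$

Here $\frac{\mu^2}{2\kappa}\|v\|^2\le(\mathcal E+C\delta)\mathcal N$. Since $b\le C\theta N^2$, every admissible block starting at $x\in\Lambda$ satisfies

$$\langle v,g_B\rangle\ge b\,(v(x)-C\varepsilon).\tag{5.1}$$

As $v\le2$, it follows that

$$(1-\varepsilon)\mu\langle v,g\rangle\ge\theta\sum_{i<n}v(x_i)-C\varepsilon\theta n-2\theta(n_1+n_2).$$

We may assume $C\varepsilon+C'\theta\le\delta/4$. Collecting terms gives

$$\int e^{\mathcal D}d\mathbb W_\ell\le e^{(\mathcal E+C\delta)\mathcal N}\sum_ne^{-\delta\theta n/2}\,\mathbb E\Big[e^{\theta\sum_{i<n}(1-u_N(x_i)^2)+3\theta n_2};\ x_0,\dots,x_n\in\Lambda\Big].\tag{5.2}$$

For finite $m$, the principal eigenvalue of $\mathcal H$ is $1$, with eigenfunction $u$. Take the principal eigenfunction on a slightly larger ball, and modify it away from $\overline D$. This gives $\psi\in C^2(\mathbb R^d)$, positive and constant outside a compact set, with $\mathcal H\psi\ge(1-\delta/8)\psi$ pointwise on $\overline D$. For $m=\infty$ take $\psi=1$.

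Note that $b/(4dN^2)\to\theta/(2dm^2)$. For large $R$ and small $\theta$, Taylor expansion therefore gives, for $x\in\Lambda$,

$$e^{\theta(1-u_N(x)^2)}\,\mathbb E^x\big[\psi_N(S_b)\,e^{3\theta\mathbf 1\{|S_b-x|>R\sqrt b\}}\big]\le e^{\delta\theta/4}\psi_N(x).$$

By iteration, the expectation in (5.2) is at most $C_\delta e^{\delta\theta n/4}$. The sum over $n$ is thus bounded independently of $\xi$. ∎

## 6. The lower bound

**Proposition 6.1.** *We have $\liminf\mathcal N^{-1}\log Z\ge\mathcal E$.*

We construct tame walks whose erasure satisfies the spectral constraint with a gap. The volume may be arbitrarily large compared with $\xi^d$, so the gap must be enforced everywhere at once. The local lemma does this.

### Step 1. Trial profiles

Put $L=N/\xi$, so that $L^2\to m^2/2$. Fix $\delta>0$. We claim that there are $c_0>0$ and functions $\varphi\ge0$, $\psi\ge c_0$ on $\mathbb R^d$, bounded in $C^3$ uniformly in $\xi$, such that $\varphi$ vanishes outside $D(0,L-c_0)$ and

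$$-\frac{\Delta\psi}{4d}+\varphi^2\psi\ge(1+c_0)\psi\ \text{ on }D(0,L),\qquad\operatorname{av}\Big(\varphi^2-\frac{\varphi^4}2-\frac{|\nabla\varphi|^2}{4d}\Big)\ge\mathcal E-\delta.\tag{6.1}$$

In this section averages are over $D(0,L)$.

Suppose $m$ is finite. Multiplying (1.2) by $u$ shows that the functional in (6.1) tends to $\mathcal E$ at $u(\cdot/L)$. For small $\delta'>0$, approximate $(1+\delta')u$, uniformly and in $H^1_0$, by a nonnegative function in $C_c^\infty(D)$. Rescale it to obtain $\varphi$. The corresponding principal eigenvalue exceeds $1$, even on a slightly larger ball. Let $\psi$ be the eigenfunction there, modified away from the closure of $D(0,L)$.

Suppose $m=\infty$. Take both functions to depend only on $t=L-|y|$. Let $\varphi=0$ for $t\le s$ and $\varphi=1+\delta'$ for $t\ge2s$, where $s$ is small. Let $\psi=1-16d(3s-t)^2$ for $t\in[0,2s]$. Extend $\psi$ to be concave on $t\ge0$ and constant for large $t$. Curvature terms are $O(1/L)$, so (6.1) holds.

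Below, constants $C$ may depend on $\varphi,\psi$, but not on $\varepsilon,\theta$. We choose $\varepsilon$ small and then $\theta$ small. Put $R=\theta^{-1/4}$ and $k=\lceil1/\varepsilon\rceil$.

### Step 2. Itineraries

Partition $\mathbb Z^d$ into cubic *cells* of side $\lceil\theta^3\sqrt b\rceil$. Two cells, possibly equal, are *adjacent* if their centres are within $R\sqrt b$. For adjacent cells put

$$q(Q,Q')=|Q|\min_{x\in Q,\,y\in Q'}P^b(x,y),$$

and put $q=0$ otherwise. Let $\varphi_Q$ be the value of $\varphi(\cdot/\xi)$ at the centre of $Q$. For $x\in Q$ and $y\in Q'$ in adjacent cells, the local limit theorem and Taylor expansion give

$$|Q|P^b(x,y)=(1+O(\theta^2))\,q(Q,Q'),\qquad(q\varphi)_Q=\varphi_Q+\frac\theta{4d}(\Delta\varphi)_Q+O(\theta^{3/2}).\tag{6.2}$$

Set $\Theta=\mu|Q|/(k\kappa b)$ and $r_{QQ'}=\varphi_Qq(Q,Q')\varphi_{Q'}$. For fixed $\varepsilon,\theta$ we have $\Theta\to\infty$ and $\Theta V\asymp\mathcal N$.

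Consider the $O(V)$ cells centred in $D(0,N-c_0\xi/2)$. Draw $n_{QQ'}=1+\lfloor\Theta r_{QQ'}\rfloor$ directed edges for each ordered adjacent pair. This multigraph is connected and balanced.

Write $n_Q=\sum_{Q'}n_{QQ'}$. By the BEST theorem the multigraph has at least $\prod_Q(n_Q-1)!$ Euler tours. View them as sequences of cells starting at the cell of the origin. Their total $q$-weight is at least

$$\prod_Q\Big[(n_Q-1)!\prod_{Q'}\frac{q(Q,Q')^{n_{QQ'}}}{n_{QQ'}!}\Big].$$

By Stirling's formula and the symmetry of $r$, the logarithm of this product is

$$-\Theta\sum_Q\varphi_Q(q\varphi)_Q\log\frac{\varphi_Q}{(q\varphi)_Q}+o(\mathcal N)\ \ge\ -\Theta\sum_Q\varphi_Q\big(\varphi_Q-(q\varphi)_Q\big)-o(\mathcal N).$$

An *itinerary* consists of $k$ such tours, followed by a fixed straight line of $O(L)=o(\mathcal N)$ cells ending just outside $D(0,N+\xi)$. Let $n$ be the number of steps in the $k$ tours. Since $k\Theta|\Lambda|/|Q|=\mathcal N/\theta$, Riemann summation and (6.2) give

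$$\theta n=\mathcal N\big(\operatorname{av}\varphi^2+O(\sqrt\theta)\big),\qquad\sum_{\text{itineraries}}\prod q\ge\exp\Big\{-\mathcal N\Big(\operatorname{av}\frac{|\nabla\varphi|^2}{4d}+C\sqrt\theta\Big)\Big\}.\tag{6.3}$$

Given an itinerary $(Q_i)$, define a law $\mathbb Q$ as follows. Choose independent uniform points $x_i\in Q_i$, and join consecutive points by independent bridges $B_i$. Let $\widetilde S$ be their concatenation. Realize $B_i$ as a function of $\Xi_i$ and $\Xi_{i+1}$, where the $\Xi_i$ are independent and $\Xi_i$ consists of $x_i$ and auxiliary randomness.

By the definition of $q$, for any set $E$ of paths of this duration,

$$\mathbb P(S\text{ begins with a path in }E)\ge\sum_{\text{itineraries}}\Big(\prod q\Big)\,\mathbb Q(\widetilde S-x_0\in E).\tag{6.4}$$

Group the blocks by tour, adding the exit blocks to the last group. A block from $Q$ to $Q'$ equals a given path $\omega$ from $Q$ to $Q'$ with probability $\mathsf P(\omega)/(|Q|^2P^b(\omega_0,\omega_b))$. By (6.2), each group $G$ therefore satisfies

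$$\sum_{i\in G}\mathbb Q(B_i=\omega)\le\frac\mu{k\kappa b}\big(\varphi(\omega_0/\xi)^2+\varepsilon\big)\mathbf 1\{|\omega_0|\le N+2\xi\}\,\mathsf P(\omega).\tag{6.5}$$

If $|\omega_b-\omega_0|\le R\sqrt b/2$, the reverse inequality holds with $-\varepsilon$ in place of $\varepsilon$, using tour blocks only.

### Step 3. Three kinds of bad events

**Irregular blocks.** Let $A_i$ be the event that $\operatorname{core}B_i$ is empty, or $\operatorname{diam}B_i>4R\sqrt b$, or $B_i\oplus B_{i+1}$ visits some site at two times more than $\ell$ apart. For the last block omit $B_{i+1}$.

The increments of two consecutive blocks have a density with respect to those of the free walk, bounded uniformly in $\xi$. So the first and third events have probability $o(1)$, by (I1)–(I3). The second has probability at most $Ce^{-cR^2}+o(1)$. Thus $\mathbb Q(A_i)\le\theta^2$.

**Collisions.** For $i\ge j+2$ let $A_{ij}=\{B_i\cap\operatorname{hull}B_j\ne\varnothing\}$. The two blocks are independent, and there are $k(k+1)/2$ possible pairs of groups. Apply (6.5) to both blocks, then Cauchy–Schwarz over their starting points, then (4.2). This gives

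$$\sum\mathbb Q(A_{ij})\le\frac{k+1}{2k}\Big(\frac\mu{\kappa b}\Big)^2|\Lambda|(\operatorname{av}\varphi^4+C\varepsilon)\,\mathbb E\Phi_b(\operatorname{hull}S)\le\mathcal N\big(\tfrac12\operatorname{av}\varphi^4+C\varepsilon\big).\tag{6.6}$$

For each fixed $i$, (6.5) also gives

$$\sum_{j:|j-i|\ge2}\mathbb Q(B_i\cap B_j\ne\varnothing)\le C\theta\,\frac{\mathbb E_{\mathbb Q}\operatorname{cap}B_i}{\kappa b}\le C\theta.\tag{6.7}$$

The last constant does not depend on $\theta$. Indeed, the convergence in (I2) holds in $L^1$, and so persists under a bounded change of density.

**Holes.** Fix $R_0=R_0(\varepsilon)$ large. For a cell centre $x\in D(0,N+\xi)$, let $J_x$ be the set of tour blocks whose first cell is centred within $R_0\sqrt b$ of $x$. Then $|J_x|\le C_\varepsilon\theta/\zeta$. Put

$$h(x)=\mathbb P^x\Big(S^\bullet\cap\bigcup_{j\in J_x}\operatorname{core}B_j\ne\varnothing\Big).$$

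We bound $\mathbb E_{\mathbb Q}h(x)$ from below by Bonferroni's inequality.

- By the reverse of (6.5) and the first assertion of Lemma 4.2, the first-order sum is at least $\theta(\varphi(x/\xi)^2-C\varepsilon)$.
- Pairs with $|j-j'|\ge2$ contribute at most $\mathbb E\big[(C\mu\Phi_b(S)/(\kappa b))^2\big]\le C\theta^2$.
- For a consecutive pair, condition on $S$ and on all the $x_i$, and use (4.4). Each such pair contributes $O(\zeta^2)$, so their total is $o(1)$.

Hence $\mathbb E_{\mathbb Q}h(x)\ge\theta(\varphi(x/\xi)^2-C\varepsilon)$. Let $A_x=\{h(x)<\mathbb E_{\mathbb Q}h(x)-\varepsilon\theta\}$.

The variable $h(x)$ depends on at most $2|J_x|$ of the $\Xi_i$. By (4.3), each of them changes it by at most $C_\varepsilon\zeta$. McDiarmid's inequality gives

$$\mathbb Q(A_x)\le e^{-2c_\varepsilon\theta/\zeta},$$

with $c_\varepsilon>0$ independent of $\theta$.

### Step 4. Avoiding all bad events

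Call two bad events neighbours if they involve a common $\Xi_i$. The local lemma [AS, Lemma 5.1.1] says the following. If weights $y_A\in[0,1)$ satisfy $\mathbb Q(A)\le y_A\prod_{A'\sim A}(1-y_{A'})$ for all $A$, then no bad event occurs with probability at least $\prod_A(1-y_A)$. Take

$$y_{A_i}=2\theta^2,\qquad y_{A_{ij}}=(1+\varepsilon)\mathbb Q(A_{ij}),\qquad y_{A_x}=e^{-c_\varepsilon\theta/\zeta}.$$

Each $\Xi_i$ is involved in boundedly many events $A_x$, and their weights tend to zero. By (6.7), the events involving a given $\Xi_i$ therefore have total weight at most $C\theta$.

The product over neighbours is thus at least $e^{-C\theta}$ for $A_i$ and $A_{ij}$. For $A_x$ it is at least $e^{-C_\varepsilon\theta^2/\zeta}$. So the hypothesis of the local lemma holds for small $\theta$. By (6.3) and (6.6),

$$\mathbb Q(\text{no bad event})\ge\exp\{-\mathcal N(\tfrac12\operatorname{av}\varphi^4+C\varepsilon)\}.\tag{6.8}$$

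### Step 5. The resulting walks

Suppose no bad event occurs. We claim that $\widetilde S$ is $\ell$-tame. Otherwise let $t$ be the first violation, and suppose the previous visit to $\widetilde S_t$ lies in block $j$. If $t\le(j+2)b$, then $A_j$ occurs. If $t>(j+2)b$, apply (C) to the tame path $\widetilde S[0,t-1]$. It gives $\widetilde S_t\in\operatorname{hull}B_j$, so some $A_{ij}$ occurs. This proves the claim.

The path $\widetilde S-x_0$ stays in $\Lambda$ during the tours and exits afterwards. Thus $T\ge nb$, and the translated cores of all tour blocks lie in $K$. Every block has $\ell$-cut times near both ends. By Lemma 2.1(b), every attached loop has at most $b$ steps.

Moving the starting point by $C\theta^3\sqrt b$ changes the law of $S^\bullet$ by at most $C_\varepsilon\theta^3$ in total variation. Since no $A_x$ occurs, every $y\in\Lambda$ satisfies

$$\mathbb P^y(S[0,b]\cap K\ne\varnothing)\ge\theta(\varphi(y/\xi)^2-C\varepsilon).$$

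Outside an event of probability $Ce^{-cR^2}\le\theta^2$, the function $\psi(\cdot/\xi)$ varies by at most $C\theta^{1/4}$ along $S[0,b]$. Taylor expansion and (6.1) now give

$$\mathbb E^y[\psi(S_b/\xi);\,S[0,b]\cap K=\varnothing]\le\Big(\psi+\theta\Big(\frac{\Delta\psi}{4d}-\varphi^2\psi+C\varepsilon\Big)\Big)(y/\xi)\le e^{-(1+c_0/2)\theta}\psi(y/\xi).$$

Since $\psi>0$, this implies $\|P_U\|\le e^{-(1+c_0/2)\mu}$.

Lemma 2.3(b,c), with cutoff $b$, therefore applies to all these walks. Combining it with (6.3), (6.4), (6.8) and $V=o(\mathcal N)$ gives

$$\log Z\ge\mathcal N\Big[\operatorname{av}\Big(\varphi^2-\frac{|\nabla\varphi|^2}{4d}-\frac{\varphi^4}2\Big)-C\varepsilon\Big]\ge(\mathcal E-\delta-C\varepsilon)\mathcal N.$$

Let $\varepsilon\downarrow0$ and then $\delta\downarrow0$. This proves Proposition 6.1. ∎

## 7. Proof of Theorem 1 and Corollary 3

Return to the parameters and notation of Section 5. Call an event *negligible* if its $\mathbb W_\ell$-measure is at most $e^{(\mathcal E-\delta)\mathcal N}$. Suppose a property of $\Gamma$ holds for all tame walks outside finitely many negligible events. By Lemma 2.3 and Proposition 6.1, it then has $\mathbf P$-probability at least $1-e^{-\delta\mathcal N/2}$.

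By Proposition 5.1, $\mathcal D\le C\delta\mathcal N$ outside a negligible event. We may therefore assume

$$n\le n_*:=\lceil C\mathcal N/\theta\rceil,\qquad\theta(n_1+n_2)\le C\delta\mathcal N,\qquad\Big\|\frac\kappa\mu g-v\Big\|^2\le C\delta|\Lambda|.\tag{7.1}$$

On this event $e^{\mu T}\le e^{C\mathcal N}$. By taking $\theta$ small, we may thus also discard any event of $\mathbb P$-probability at most $e^{-cn_*}$, provided $c>0$ does not depend on $\theta$.

Let $f$ be Lipschitz and compactly supported. Each block in layer 1 satisfies $\langle f_N,g_B\rangle=b(f_N(x_i)+O(\varepsilon))$. Since $\kappa b/(\mu|\Lambda|)=\theta/\mathcal N$, the bounds (7.1) give

$$\frac\theta{\mathcal N}\sum_{i<n}f_N(x_i)=\operatorname{av}(fu^2)+O(\sqrt\delta).\tag{7.2}$$

### Proof of (i)

Call a block *typical* if its core has at least $(1-5\varepsilon)\nu b$ edges, $H(B)\le(1+\varepsilon)\nu b$, and $\operatorname{diam}B\le R\sqrt b$. The variables

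$$X_i=\Big(1+\frac{H(B_i)}{\nu b}\Big)\mathbf 1\{B_i\text{ is not typical}\}$$

are i.i.d. under $\mathbb P$. By (4.1) they have uniform exponential tails, and their mean is at most $\varepsilon$ for large $R$ and $\xi$. By Chernoff's inequality we may assume $\sum_{i<n_*}X_i\le2\varepsilon n_*$.

For $i<n$, the $i$-th piece of $\Gamma$ contains $\operatorname{core}B_i$, lies in $B_i$, and has at most $H(B_i)$ edges. The last piece has at most $b$ edges. Therefore

$$\sum_{x\in K}f_N(x)=\nu b\sum_{i<n}f_N(x_i)+O(\varepsilon\nu bn_*)+O(b).$$

We have $\nu b\mathcal N/\theta\sim\rho(a)|\Lambda|$. The term $O(b)$ is of smaller order, because $\nu\mathcal N\to\infty$. Since $\delta$ is arbitrary, (7.2) proves (i) for Lipschitz $f$. Continuous $f$ follow by approximation.

### The local killing rate

Put $h_K(x)=\mathbb P^x(S[0,b]\cap K\ne\varnothing)$, for an independent walk. We show that, outside negligible events,

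$$\sum_{x\in\Lambda}|h_K(x)-\theta u_N(x)^2|\le C\sqrt\delta\,\theta|\Lambda|.\tag{7.3}$$

By (C),

$$\sum_xh_K(x)=\Phi_b(K)\le\sum_{i<n}\Phi_b(\operatorname{hull}B_i)+Cb^2.$$

By (4.1), (4.2) and Chernoff's inequality, we may assume that the sum on the right is at most $\kappa b^2(n+C\varepsilon n_*)$, simultaneously for all $n\le n_*$. Now $\kappa b^2=\theta^2|\Lambda|/\mathcal N$ and $b^2\le C\theta^2|\Lambda|$. Applying (7.2) with $f=1$ on $D$ gives

$$\sum_xh_K(x)\le\theta|\Lambda|(\operatorname{av}u^2+C\sqrt\delta).\tag{7.4}$$

For the lower bound, let $h$ be the function of Lemma 4.3 for layer 1. By (C), $h\le h_K$. Put

$$Y=\sum_{x\in\Lambda}(\kappa\langle g_x,g\rangle-h(x))_+.$$

Fix a deterministic value $n\le n_*$ and condition only on $x_0,\dots,x_n$. By (4.7), $\mathbb EY\le C'\theta^2|\Lambda|$. By (4.3), changing one bridge changes $Y$ by at most $C\kappa b^2$. McDiarmid's inequality gives

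$$\mathbb P(Y>\delta\theta|\Lambda|)\le e^{-c\delta^2n_*}.$$

After a union bound over $n$, we may assume $Y\le\delta\theta|\Lambda|$.

Convolution with $g_0/b$ is a contraction on $\ell^2$. By (5.1), $\langle g_x/b,v\rangle\ge u_N(x)^2$ for $x\in\Lambda$. Hence (7.1) gives

$$\sum_{x\in\Lambda}(\theta u_N(x)^2-h_K(x))_+\le C\sqrt\delta\,\theta|\Lambda|.$$

Together with (7.4), this proves (7.3).

### Proof of (ii) and (iii)

For finite $m$, let $f$ be a Dirichlet eigenfunction with $\mathcal Hf=\lambda f$. For $m=\infty$, let $f\in C_c^\infty(D)$ and $\lambda=1$. Extend $P_U$ by zero to $\Lambda$. Then

$$P_U^bf_N(x)=\mathbb E^x[f_N(S_b);T>b]-\mathbb E^x[f_N(S_b);T>b,\ S[0,b]\cap K\ne\varnothing].$$

By Dynkin's formula, the first term is $(f+\theta\Delta f/(2dm^2))(x/N)$, up to an error whose average over $\Lambda$ is at most $\delta\theta$ for small $\theta$ and large $\xi$.

The function $f$ is Lipschitz and vanishes on $\partial D$. Also $\operatorname{diam}S[0,b]\le\theta^{1/4}N$ outside an event of probability $O(\theta^2)$. So the second term is $f_N(x)h_K(x)+O(\theta^{1/4}h_K(x)+\theta^2)$. By (7.3),

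$$\|P_U^bf_N-(1-\theta\lambda)f_N\|_{\ell^1(\Lambda)}\le C_f\sqrt\delta\,\theta|\Lambda|.$$

Take $\theta=t/j+o(1)$ with $j$ large. Since $P_U$ contracts $\ell^1$, telescoping gives

$$\|P_U^{jb}f_N-e^{-t\lambda}f_N\|_{\ell^1(\Lambda)}\le C_{f,t}\sqrt\delta\,|\Lambda|.$$

The functions are bounded, so the same estimate holds for the squared $\ell^2$ norm.

We have $I-P_U=(I-p_U)/2$ and $jb\sim2t/(a-1)$. The spectral theorem therefore gives $\|P_U^{jb}-e^{-t(I-p_U)/(a-1)}\|\to0$, uniformly in $U$. This proves (ii) for these $f$. Their span is dense in $L^2(D)$ and both semigroups are contractions, so (ii) holds in general.

Applying (ii) with $\lambda=1$ shows that the smallest eigenvalue of $I-p_U$ is at most $(1+o(1))(a-1)$. The constraint in (1.1) says that it exceeds $1-1/a$. This proves (iii). ∎

### Proof of Corollary 3

For $d\le3$ the corollary is contained in Theorem 2.

Let $d\ge4$ and fix $\epsilon>0$. Let $E$ be the event that $|\gamma|/(\rho(a)|\Lambda|)$ differs from $1$ by more than $\epsilon$. The proof of (i) shows that $\limsup\mathcal N^{-1}\log\mathbf P(E)<0$ along every sequence with $m=\infty$.

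Suppose that $\limsup_N\mathbf P(E)>0$ for each of a sequence $a_k\downarrow1$. We could then choose $N_k$ with $(a_k-1)N_k^2\to\infty$ and $\mathbf P(E)\ge e^{-\mathcal N/k}$. This is a contradiction. ∎
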